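# Onset and Stability of Abnormal-Roll Domains in Homeotropic Electroconvection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-root law for the director angle of abnormal rolls describes a uniform state, whereas experiments show domains. We treat stationary domains parallel to the rolls rigorously within the amplitude equations. Up to a sharp threshold the law bounds the angle pointwise, and every pattern with more than one wall is unstable, as conjectured by Komineas, Zhao and Kramer. Above it there are infinitely many windows of widths in which regular arrays exceed the law and are stable to one-dimensional perturbations, provided the roll amplitude relaxes fast enough. We obtain an exact stability criterion for arrays of any width. For small director elasticity we also prove stability against all two-dimensional perturbations.

---

In electroconvection of a homeotropically aligned nematic, the roll amplitude $A$ is coupled to a weakly damped mode, the angle $\varphi$ of the in-plane director [1]. A magnetic field $H$ holds $\varphi$ at zero until the control parameter $\varepsilon$ reaches a value $\varepsilon_{\rm AR}$. Beyond it, normal rolls (NRs) give way to abnormal rolls (ARs) with $\varphi=\pm\varphi_0$, where

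$$\varphi_0=\Phi\sqrt{\varepsilon-\varepsilon_{\rm AR}},\qquad \Phi=(\xi_{yy}q_c)^{-1}.\tag{1}$$

Rossberg, Éber, Buka and Kramer [2] verified this law by fitting it to the extreme values of the measured angle. They cautioned that Eq. (1) holds for uniform ARs. Their samples contained domains of both signs, which did not coarsen and became nearly periodic at larger $\varepsilon$.

The closest theoretical work is that of Komineas, Zhao and Kramer [3]. They found that the tails of a domain wall oscillate above a value that we call $\varepsilon_{\rm D}$. From a formal calculation for distant walls they expected stable domain patterns above $\varepsilon_{\rm D}$ and none below. They found such patterns, and an overshoot of $\varphi$, numerically. Their two-dimensional stability analysis was also numerical, for perturbations sharing the period of the pattern. Rigorous work on these equations has addressed well-posedness and attractors [4].

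Our aim is to control the whole nonlinear profile, so that the walls need not be far apart. This proves that $\varepsilon_{\rm D}$ is the exact threshold. It also yields a sharp pointwise form of Eq. (1) and a stability criterion for all widths and all Bloch wave numbers. There are precedents in other models: the ordering of solutions of the extended Fisher–Kolmogorov equation [5], stable multiple fronts of the FitzHugh–Nagumo system [6], and the theory of patterns of large period [7].

Below we state the results and construct the domain solutions. We then treat $\varepsilon\le\varepsilon_{\rm D}$, regular arrays, and finally perturbations along the rolls.

The amplitude equations of Ref. [2], with $\Gamma<0$, can be written

$$\tau\partial_tA=\left[1+\delta+\partial_x^2+\partial_y^2-2i\varphi\partial_y-\varphi^2-|A|^2+i\beta(\partial_y\varphi)\right]A,\tag{2a}$$

$$\partial_t\varphi=\left[D_1\partial_x^2+D_2\partial_y^2-1+|A|^2\right]\varphi-{\rm Im}(A^*\partial_yA).\tag{2b}$$

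In the notation of Ref. [2], the units of $x,y,t,A,\varphi$ are $\xi_{xx}/\sqrt{\varepsilon_{\rm AR}}$, $\xi_{yy}/\sqrt{\varepsilon_{\rm AR}}$, $\tilde\gamma_1/(\tilde\chi_aH^2)$, $\sqrt{\varepsilon_{\rm AR}/g}$ and $\Phi\sqrt{\varepsilon_{\rm AR}}$. The rescaled relaxation time is $\tau$, and

$$\delta=\frac{\varepsilon}{\varepsilon_{\rm AR}}-1>0,\quad D_1=\frac{2gK_3}{|\Gamma|q_c^2\xi_{xx}^2},\quad D_2=\frac{2gK_1}{|\Gamma|q_c^2\xi_{yy}^2},\quad \beta=\frac{\beta_y}{\xi_{yy}^2q_c}.$$

With $\Lambda=\delta/D_1$, the threshold of Ref. [3] is $\Lambda=1/4$, that is

$$\varepsilon_{\rm D}=\varepsilon_{\rm AR}(1+D_1/4).\tag{3}$$

A *domain state* is a bounded stationary solution that depends only on $x$ and has $A=R>0$. Put $\varphi=\sqrt\delta f$, $R=1+\delta u$ and $w=(R^2-1)/\delta=2u+\delta u^2$. Then

$$f''=-\Lambda wf,\qquad u''=(w+f^2-1)R,\tag{4}$$

with first integral

$$P=W-\frac{f'^2}{2\Lambda}+\frac{u'^2}{2},\qquad W=\frac{(1-f^2)w}{2}-\frac{w^2}{4}.\tag{5}$$

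ARs have $|f|=1$, $w=0$, and NRs have $f=0$, $w=1$. A *wall* is a domain state in which $f$ has one zero and which tends to ARs at both ends. In a *regular array* of width $L$, the zeros of $f$ are the points $jL$, and $f$ is odd and $R$ even about each of them.

Add $\delta\,a\cos ky+i\sqrt\delta\,b\sin ky$ to $A$ and $\sqrt\delta\,\psi\cos ky$ to $\varphi$, with growth rate $\sigma$. With $z=\tau\sigma+k^2$, linearization gives

$$\begin{aligned}(z+M)a&=-S\psi+2kfb,\\ (z+N)b&=k(2\delta fa-\beta R\psi),\\ (\sigma+D_2k^2+\delta J)\psi&=\delta Sa-kRb,\end{aligned}\tag{6}$$

where

$$J=-\Lambda^{-1}\partial_x^2-w,\quad N=-\partial_x^2+R''/R,\quad M=N+2R^2,\quad S=2Rf.$$

Square brackets after an operator denote its quadratic form. Since $N[b]=\int R^2|(b/R)'|^2$, we have $M\ge\mu:=2\inf R^2$.

A state is *$x$-stable* if Eq. (6) with $k=0$ has no $L^2(\mathbb R)$ spectrum in ${\rm Re}\,\sigma>0$. It is *stable in the plane* if this holds for every $k$. For periodic states this includes all Bloch wave numbers. At $\sigma=k=0$ the equations for $\psi$ and $a$ are

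$$J\psi=Sa,\qquad Ma=-S\psi.\tag{7}$$

For a regular array let $r(L)=u(0)$, and let a dot denote $d/dL$. Let $\gamma_s=a(0)$ for the solution of Eq. (7) on $[0,L]$ with $\psi(0)=\psi(L)=0$, $a'(0)=-1$ and $a'(L)=1$. We will see that $\gamma_s>0$. Define

$$\Delta(L)=\dot P-2\dot r^2/\gamma_s.\tag{8}$$

Our results are the following.

**(i)** Up to translation and the sign of $\varphi$, there is exactly one wall, and exactly one regular array for each $L>\pi/\sqrt\Lambda$.

**(ii)** Let $\varepsilon\le\varepsilon_{\rm D}$. Every bounded stationary $y$-independent solution, even with complex $A$, satisfies $|\varphi|\le\varphi_0$. Every domain state other than uniform ARs and the wall is unstable, for all $\tau,\beta,D_2$.

**(iii)** A regular array with $\Delta(L)<0$ has a growing mode of period $2L$, for every $\tau$. An array with $\Delta(L)\ge0$ is $x$-stable if $\tau\delta<\mu$.

**(iv)** Let $\varepsilon>\varepsilon_{\rm D}$. There are constants $c_0\ne0$ and $\theta_0$ such that, as $L\to\infty$,

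$$\Delta(L)=e^{-\kappa_1L}\left[c_0\cos(\kappa_2L+\theta_0)+o(1)\right],\qquad \kappa_{1,2}=\left(\sqrt\Lambda\pm\tfrac12\right)^{1/2}.\tag{9}$$

Moreover, $\mu$ tends to a positive limit, and all sufficiently wide arrays have $\max|\varphi|>\varphi_0$.

**(v)** Fix $\beta<0$, $\tau>0$ and $\Lambda_1>1/4$. There is $\delta_0>0$ such that, if $\delta\le\delta_0$, $D_2\ge\delta$ and $1/4<\Lambda\le\Lambda_1$, every sufficiently wide array with $\Delta(L)\ge0$ is stable in the plane.

We begin with **(i)**. For later use we regard $\Lambda>0$ and $\delta\ge0$ as independent parameters in Eq. (4).

Bounded solutions have bounded derivatives. In maximum-principle arguments we may therefore assume that a supremum is attained, after passing to a limit of translates. With $w=(|A|^2-1)/\delta$, even complex solutions satisfy $w''\ge2|A|^2(w+f^2-1)$. Hence $w\le1$ and $J\ge-1$.

On $H_0^1(0,L)$ consider

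$$E[f]=\int_0^L\frac{f'^2}{2\Lambda}+\max_{u:\,R\ge0}\int_0^L\left(W-\frac{u'^2}2\right).$$

The inner functional is even in $R$ and strictly concave in $R^2$. (For $\delta=0$ it is strictly concave in $u$.) Its maximizer is thus unique and solves the second equation (4) with $u'=0$ at the ends. It follows that $E$ is differentiable. It is also weakly lower semicontinuous, and the trial function $u=0$ shows that it is coercive. So $E$ has a minimizer $f\ge0$, which solves Eq. (4).

The quadratic part of $E$ at $f=0$ is $\frac12\int(f'^2/\Lambda-f^2)$, so $f\not\equiv0$ when $L>\pi/\sqrt\Lambda$. Also $R\not\equiv0$, since otherwise $f$ would be convex. Uniqueness for linear initial value problems then gives $f>0$ inside the interval and $R>0$. Reflection produces the array.

Since $W\le(1-f^2)^2/4$, the trial function $\min(1,x,L-x)$ gives $E\le C$ uniformly in $L$. The function $u$ is uniformly bounded too. For $\delta>0$ this follows from $R>0$ and $w\le1$. For $\delta=0$ the inner maximum equals $\int(u^2+u'^2/2)$.

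A subsequence therefore converges, as $L\to\infty$, to a solution on $x\ge0$ with $f'\in L^2$. For this $f$, the inner functional is at most $C$ on all compactly supported trial functions. If $f$ did not tend to 1, there would be arbitrarily long intervals on which $1-f^2$ keeps one sign and stays away from zero. A small plateau in $u$ of that sign would violate the bound. Thus $f\to1$, and Eq. (4) gives $w\to0$. Reflection produces the wall.

For uniqueness we use the device of Brezis and Oswald [8]. Take two arrays, or two walls, with the same zeros. Multiply the difference of the equations for $f''/f$ by $f_1^2-f_2^2$, and that for $u''/R$ by $w_1-w_2$. Integrate over one domain, or over the line. The boundary terms vanish and the mixed terms cancel, leaving

$$\int\left\{\frac{f_1^2+f_2^2}{\Lambda}\left(\frac{f_1'}{f_1}-\frac{f_2'}{f_2}\right)^2+(R_1^2+R_2^2)\left(\frac{u_1'}{R_1}-\frac{u_2'}{R_2}\right)^2+(w_1-w_2)^2\right\}=0.$$

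So $w_1=w_2$, and then $f_1^2=f_2^2$ by Eq. (4). This proves (i). It also shows that each domain of an array is symmetric about its center.

These solutions are nondegenerate. For a solution of Eq. (7) with $\psi(0)=\psi(L)=0$, integration by parts gives

$$aa'\Big|_0^L=\int_0^L\left\{\Lambda^{-1}f^2(\psi/f)'^2+R^2(a/R)'^2+2R^2a^2\right\}.\tag{10}$$

If $a'$ vanishes at both ends, then $a=\psi=0$. Hence the array depends smoothly on $L$, and $\gamma_s$ is well defined and positive.

The same identity holds for decaying solutions on a half wall. The AR equilibrium of Eq. (4) is hyperbolic, with exponents whose squares are $1\pm\sqrt{1-4\Lambda}$. Its stable manifold therefore meets the plane $\Sigma=\{f=u'=0\}$ transversally at the wall. In particular, the wall depends continuously on $(\Lambda,\delta)$.

To discuss stability we eliminate $a$, as is usual for activator–inhibitor systems of this type [6,9]. For $\mu>0$ let $Q=J+SM^{-1}S$. We need two facts:

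(a) If $Q$ takes negative values, the state is unstable for every $\tau$.

(b) If $Q\ge0$ and $\tau\delta<\mu$, the state is $x$-stable.

At $k=0$ the phase perturbation $b$ decouples and does not grow. What remains is $F\psi=0$ with $F=\sigma+\delta\{J+S(M+\tau\sigma)^{-1}S\}$. In case (a), the bottom of the spectrum of $F$ is negative at $\sigma=0$ and positive for real $\sigma>\delta$. It vanishes in between, which proves (a).

For (b), note that if there is spectrum in ${\rm Re}\,\sigma>0$, then some boundary point of the spectrum lies there, and it is an approximate eigenvalue. Here and below we write the estimates for eigenfunctions. They hold up to $o(1)$ for normalized approximate eigenfunctions, which suffices.

For real $z\ge0$ put $\theta=\mu/(\mu+z)$. Then $(M+z)^{-1}\ge\theta M^{-1}$, and $J\ge-1$ gives

$$J+S(M+z)^{-1}S\ge\theta Q-z/\mu.\tag{11}$$

Thus $F\ge\sigma(1-\tau\delta/\mu)>0$ for real $\sigma>0$. For nonreal $\sigma$, Eq. (6) gives

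$$\sigma\|\psi\|^2+\delta\tau\bar\sigma\|a\|^2+\delta J[\psi]+\delta M[a]=0.$$

The imaginary part implies $\|\psi\|^2=\tau\delta\|a\|^2$. Then $J[\psi]+M[a]\ge(\mu-\tau\delta)\|a\|^2>0$, which excludes ${\rm Re}\,\sigma>0$. This proves (b).

We turn to **(ii)**, so that $\Lambda\le1/4$. The pointwise bound follows from

$$\max(w,0)+4|f|\le4,\tag{12}$$

which we prove for complex $A$. Suppose the left side has a maximum above 4. At that point $f\ne0$, since $w\le1$. Also $w\ge0$, since otherwise $|f|''>0$. The point therefore maximizes $w+4|f|$. There $|A|\ge1$ and $w+f^2-1>0$, so

$$(w+4|f|)''\ge2(w+f^2-1)-w|f|.$$

If $|f|\le1$, then $1-f^2\le2(1-|f|)<w/2$, and the right side is positive. If $|f|>1$, it is at least $2(f^2-1)-(|f|-1)>0$. This contradiction proves Eq. (12).

Now take a domain state and put $n=1-f^2\ge0$. We need a lower bound on $R$. Since $R''/R=R^2-1-\delta n$, the function $R$ is strictly concave wherever $R<1$. As it is positive on the whole line, $R\ge1$. Hence $0\le w\le4n$.

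Follow the solution in the direction of increasing $|f|$ until $f'$ vanishes, possibly at infinity. Integrating the first equation (4) gives

$$f'^2\le2\int_{|f|}^1t(1-t^2)\,dt=n^2/2.$$

Let $R_0=(1+\delta n/2)^{1/2}$. Using $n''\ge-2f'^2$ and $\delta n\le2R_0^2$, we find

$$\frac{R_0''}{R_0}\ge-\frac{\delta f'^2}{2R_0^2}\left(1+\frac{\delta f^2}{2R_0^2}\right)\ge-\frac{\delta n}{4}\ge R_0^2-1-\delta n.$$

Therefore $(R^2(R_0/R)')'\ge RR_0(R_0^2-R^2)$, and $R_0/R$ has no maximum above 1. So $R\ge R_0$, and the potential of $M$ obeys

$$m:=3R^2-1-\delta n\ge R^2+1\ge2R.\tag{13}$$

This inequality gives the linear problem a hidden positivity. Choose for the moment $\tau=1/D_1$, and set $p=\psi/\sqrt\Lambda+a$, $q=\psi/\sqrt\Lambda-a$. At $k=0$, Eq. (6) becomes

$$(z+T)p=V_-q,\qquad(z+T)q=V_+p,\tag{14}$$

with

$$T=-\partial_x^2+\tfrac12(m-\Lambda w),\qquad V_\pm=\tfrac12(m+\Lambda w)\pm2\sqrt\Lambda Rf.$$

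The potential of $T$ is at least $7/8$, so $T^{-1}$ has a positive, exponentially decaying kernel. By Eq. (13), $V_\pm\ge R(1-|f|)$. If $|f|=1$ at some point, then $w=w'=f'=0$ there, and the state is a uniform AR. In all other cases $V_\pm>0$.

Consider the nonnegative self-adjoint operator

$$K_z=V_+^{1/2}(z+T)^{-1}V_-(z+T)^{-1}V_+^{1/2},\qquad z\ge0.$$

The translation mode $(\psi,a)=(f',u')$ is a bounded solution of Eq. (14) at $z=0$. So $h=V_+^{1/2}p$ satisfies $K_0h=h$.

Suppose first that this $p$ changes sign. Then $K_0|h|>|h|$ everywhere. For a cutoff function $\chi$,

$$(K_0-1)\big[\chi|h|\big]=\int\chi^2|h|\,(K_0|h|-|h|)-\frac12\iint K_0(x,x')\,|h(x)h(x')|\,\{\chi(x)-\chi(x')\}^2.$$

Dilate $\chi$ to length $\ell$. The last term is $O(1/\ell)$, while the first stays above a positive constant. Thus $\|K_0\|>1$.

The norm $\|K_z\|$ is continuous and tends to zero, so it equals 1 at some $z>0$. This $z$ lies in the spectrum of Eq. (14), and the state is unstable for $\tau=1/D_1$. For that value $\tau\delta=\Lambda<2\le\mu$, so by (b) $Q$ must take negative values. By (a) the state is then unstable for every $\tau$.

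Suppose instead that $p$ has one sign. Then $q=T^{-1}V_+p$ has the same sign. So $f$ is monotone and $|u'|\le|f'|/\sqrt\Lambda$, and the state tends to uniform states at both ends. If either limit is the NR state, where $Q=-\Lambda^{-1}\partial_x^2-1$, then (a) applies. Otherwise the state is the wall. This proves (ii).

To prove **(iii)** we reduce $Q$ exactly to a form in the wall displacements. Let $(f_L,u_L)$ be the positive solution on $[0,L]$, and let $s=f_L'(0)$. Given a real $\psi\in H^1$, define displacements $\xi_j$ by $\psi(jL)=-\xi_jf'(jL)$. The changes of width are $\eta_j=\xi_{j+1}-\xi_j$.

In the $j$th domain, with the origin at its left end, Eq. (7) is solved by

$$\psi_\xi=(-1)^j(-\xi_jf_L'+\eta_j\partial_Lf_L),\qquad a_\xi=-\xi_ju_L'+\eta_j\partial_Lu_L.$$

Differentiating the boundary conditions with respect to $L$ shows that $\psi_\xi=\psi$ at the walls, and that $a_\xi'=-\xi_ju''(0)$ on both sides of wall $j$. However, $a_\xi$ jumps there by $d_j=\dot r(\eta_j-\eta_{j-1})$.

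To remove the jumps, add the piecewise solution $(\psi_t,a_t)$ with $\psi_t(jL)=0$ and $a_t'(jL)=t_j$. Define $\gamma_a$ like $\gamma_s$, but with $a'(L)=-1$. It is positive by Eq. (10). Splitting the data in each domain into symmetric and antisymmetric parts, we find that $a_t$ jumps by

$$\tfrac12\gamma_s(t_{j+1}-2t_j+t_{j-1})-\tfrac12\gamma_a(t_{j+1}+2t_j+t_{j-1}).$$

In Fourier series this is $-2\gamma(\vartheta)\hat t$, where $\gamma(\vartheta)=\gamma_s\sin^2(\vartheta/2)+\gamma_a\cos^2(\vartheta/2)$. We choose $\hat t=\hat d/(2\gamma)$.

The sum $(\psi_*,a_*)$ then has $a_*\in C^1$. Hence $a_*=-M^{-1}S\psi_*$, and $Q\psi_*=0$ inside every domain. The remainder $\psi^\circ=\psi-\psi_*$ vanishes at the walls, so

$$Q[\psi]=Q[\psi_*]+Q[\psi^\circ],\qquad Q[\psi^\circ]\ge\Lambda^{-1}\int f^2(\psi^\circ/f)'^2\ge0.\tag{15}$$

For two piecewise solutions, let $B(1,2)$ be the increment of $\psi_1'\psi_2/\Lambda-a_1'a_2$ across a domain, summed over all domains. Green's identity shows that $B$ is symmetric and that $Q[\psi_*]=B(*,*)$. The boundary values give

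$$B(\xi,\xi)=\left(-\frac{s\dot s}\Lambda+u''(0)\dot r\right)\sum\eta_j^2,\quad B(\xi,t)=-u''(0)\dot r\sum\eta_j^2,\quad B(t,t)=-\sum t_jd_j.$$

Equation (5), evaluated at $x=0$, gives $\dot P=-s\dot s/\Lambda-u''(0)\dot r$. Therefore

$$Q[\psi_*]=\int_{-\pi}^{\pi}\left(\dot P-\frac{2\dot r^2\sin^2(\vartheta/2)}{\gamma_s\sin^2(\vartheta/2)+\gamma_a\cos^2(\vartheta/2)}\right)|\hat\eta(\vartheta)|^2\,\frac{d\vartheta}{2\pi}.\tag{16}$$

The bracket is smallest at $\vartheta=\pi$, where it equals $\Delta(L)$. Hence $Q\ge0$ exactly when $\Delta(L)\ge0$. The mode $\vartheta=\pi$ widens the domains of one sign at the expense of the others, and has period $2L$. The proof of (a) applies equally to functions of this period. Together with (b), this proves (iii).

For **(iv)** let $\Lambda>1/4$ and $\kappa=\kappa_1+i\kappa_2$. The AR equilibrium has exponents $\pm\kappa$ and $\pm\bar\kappa$. We use Belitskii's theorem [10]: a smooth flow is $C^1$-conjugate to its linear part near a hyperbolic equilibrium if no exponents satisfy ${\rm Re}\,\lambda_i={\rm Re}\,\lambda_j+{\rm Re}\,\lambda_l$ with ${\rm Re}\,\lambda_j<0<{\rm Re}\,\lambda_l$. Here every such sum is zero, so the theorem applies.

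Averaging the conjugacy with its image under $x\to-x$ makes it respect this symmetry. We obtain complex coordinates with $X_\pm'=\pm\kappa X_\pm$, in which $f'=u'=0$ means $X_+=X_-$.

Transport $\Sigma$ by a large fixed distance $x_0$. By transversality it becomes, near the wall orbit, a $C^1$ graph $X_-=Z(X_+)$ with $Z(0)\ne0$. An orbit from this graph reaches $f'=u'=0$ at $x=L/2$ if

$$X_+=\zeta Z(X_+),\qquad\zeta=e^{-\kappa(L-2x_0)}.$$

For small $\zeta$ this defines a local $C^1$ diffeomorphism $\zeta\mapsto X_+$. The resulting orbit approaches the wall uniformly on $[0,L/2]$, together with its derivative. By (i) it is the regular array. In particular $\mu$ tends to its value for the wall.

Thus $P$ and $r$ are $C^1$ functions of $({\rm Re}\,\zeta,{\rm Im}\,\zeta)$. The differential of $P$ at $\zeta=0$ is nonzero, because $\partial P/\partial s=-s/\Lambda\ne0$ on $\Sigma$. Since $\dot\zeta=-\kappa\zeta$, we find that $\dot P$ has the form (9), while $\dot r^2=O(e^{-2\kappa_1L})$.

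It remains to bound $\gamma_s$ from below. Equation (10) gives $\gamma_s\ge\int_0^1R^2a^2$. This integral is positive definite on the four-dimensional solution space of Eq. (7), uniformly for large $L$, because the coefficients converge. Since $a'(0)=-1$, $\gamma_s$ stays away from zero, and Eq. (9) follows.

Finally, $X_-$ spirals into the origin along the wall. So $f-1$ changes sign, and wide arrays inherit the overshoot. This proves (iv).

We come to **(v)**. The difficulty is that wall displacements and the roll phase are both soft modes, and for $k\ne0$ they are coupled. We will weight the two equations so that the dangerous part of this coupling cancels.

The walls with $(\Lambda,\delta)\in[1/4,\Lambda_1]\times[0,1]$ form a compact family, and wide arrays are close to them. For sufficiently wide arrays, $f$ and $u$ are therefore uniformly bounded, and $|f|$ is uniformly comparable to the smaller of 1 and the distance to the nearest wall. From here on $\delta$ is small, and $c,C>0$ depend only on $\beta,\tau,\Lambda_1$.

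First, for functions vanishing at the walls,

$$Q[\psi^\circ]\ge c\|\psi^\circ\|_{H^1}^2.\tag{17}$$

To see this, cut each domain into intervals $I$ of length between 1 and 2, and put a standard nonnegative bump $\chi_I$ in each. Insert combinations of these bumps into $M^{-1}[S\psi^\circ]=\max_a\{2{\rm Re}\langle S\psi^\circ,a\rangle-M[a]\}$. This gives

$$Q[\psi^\circ]\ge c\sum_I\left\{\int_If^2|(\psi^\circ/f)'|^2+\Big|\int_IS\psi^\circ\chi_I\Big|^2\right\}.$$

By the Poincaré inequality with weight $f^2$, the first term controls the distance of $\psi^\circ$ from a multiple of $f$ on $I$. The second term then controls that multiple. Together with $Q[\psi]\ge\|\psi'\|^2/\Lambda-\|\psi\|^2$, this proves Eq. (17).

Next let $e_0$ be the function $\psi_*$ that equals 1 at $x=0$ and vanishes at the other walls. In general $\psi_*=\sum_j\psi(jL)e_0(x-jL)$.

The function $e_0$ is localized, by the Combes–Thomas argument [11]. Conjugation by the weight $e^{\lambda\min(|x|,\ell)}$ changes the form $Q$ on $H^1$ by $O(\lambda)$, uniformly in $\ell$. It thus preserves Eq. (17) for a small fixed $\lambda>0$. Applying this to $e_0$ minus a fixed bump and letting $\ell\to\infty$ gives $\|e^{\lambda|x|}e_0\|_{H^1}\le C$. The same bound follows for $M^{-1}Se_0$.

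As $L\to\infty$, $e_0$ tends weakly to the translation mode $f'/f'(0)$ of the wall. Indeed, the difference between any weak limit and this mode vanishes at 0 and is $Q$-orthogonal to all functions that do so, so it is zero. Since $R=1+O(\delta)$, we get $\int R^2e_0\ge c$ for wide arrays. We may therefore define

$$\rho=\frac{\int RfM^{-1}Se_0}{\int R^2e_0},\qquad\mathcal E_z=f(M+z)^{-1}S-\rho R,$$

with $|\rho|\le C$. When $\Delta(L)\ge0$, this choice gives the key estimate

$$|\langle\mathcal E_0\psi,v\rangle|\le C\left(Q[\psi]^{1/2}\|v\|+\|\psi\|\,N[v]^{1/2}\right).\tag{18}$$

The estimate is trivial if $Q[\psi]\ge\|\psi\|^2$. Otherwise $\sum_j|\psi(jL)|^2\le C\|\psi\|_{H^1}^2\le C\|\psi\|^2$. By the choice of $\rho$, the function $R\mathcal E_0e_0$ has zero integral. It is thus the derivative of a function bounded by $Ce^{-\lambda|x|}$. Integration by parts against $v/R$ bounds the contribution of $\psi_*$ by the second term of Eq. (18). Equations (15)–(17) bound that of $\psi^\circ$ by the first.

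Now suppose that Eq. (6) has a growing mode with $k\ne0$. Put $v=kb$, $z=z_1+iz_2$, $G=(M+z)^{-1}$ and $F=\sigma+D_2k^2+\delta(J+SGS)$. Eliminating $a$ gives

$$F\psi=-(1-2\delta\rho)Rv+2\delta\,\mathcal E_{\bar z}^*v,\tag{19a}$$

$$k^{-2}(z+N)v=(|\beta|-2\delta\rho)R\psi-2\delta\,\mathcal E_z\psi+4\delta fGfv.\tag{19b}$$

Take $\delta$ so small that $\mu\ge3/2$, $\tau\delta\le1$ and $\tau\delta\|GS\|^2\le1/2$. Since

$${\rm Im}\langle\psi,F\psi\rangle={\rm Im}\,\sigma\left(\|\psi\|^2-\tau\delta\|GS\psi\|^2\right),$$

Eq. (19a) implies $|z_2|\,\|\psi\|\le C\|v\|$. With $\theta=\mu/(\mu+z_1)$, set

$$X^2=\theta Q[\psi]+\tfrac13z_1\|\psi\|^2,\qquad Y^2=\|v\|^2+k^{-2}N[v].$$

We have ${\rm Re}\,G\ge(M+z_1)^{-1}-z_2^2/\mu^3$. Because $D_2\ge\delta$, we also have ${\rm Re}\,\sigma+D_2k^2\ge\delta z_1$. Equation (11) then yields

$${\rm Re}\langle\psi,F\psi\rangle\ge\delta X^2-C\delta Y^2.$$

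Furthermore $|\langle\mathcal E_z\psi,v\rangle|\le C(XY+Y^2)$, and likewise for $\bar z$. For $z_1\ge1$ this holds because $\|\psi\|\le\sqrt3X$. For $z_1\le1$ it follows from Eq. (18), since $\theta\ge3/5$, $k^2\le z_1$ and $\|\mathcal E_z-\mathcal E_0\|\le C|z|$.

Take the real scalar products of Eq. (19a) with $\psi$ and of Eq. (19b) with $v$. Add them, giving the second the positive weight $(1-2\delta\rho)/(|\beta|-2\delta\rho)$. The terms in $\langle R\psi,v\rangle$ cancel, leaving

$$\delta X^2+cY^2\le C\delta(XY+Y^2).$$

For small $\delta$ this forces $X=Y=0$, so the mode vanishes. The case $k=0$ is covered by (iii). This proves (v).

These results bear directly on the measurement of Ref. [2]. Equation (1) bounds the extreme angles of all domain states precisely when $\varepsilon\le\varepsilon_{\rm D}$. For the typical value $D_1=0.2$ quoted in Ref. [3], this range ends at $1.05\,\varepsilon_{\rm AR}$. Beyond it, the extreme angles can exceed Eq. (1) even if the amplitude equations are exact.

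At $\varepsilon_{\rm D}$ the wall has $\mu=2$. Just above $\varepsilon_{\rm D}$, the condition in (iii) therefore holds for wide arrays whenever $\tau<8/D_1$, which is far above the quoted $\tau=0.5$. Some restriction on $\tau$ is to be expected, because walls begin to drift at large $\tau$ [3]. By (v), $\varepsilon_{\rm D}$ is also the exact threshold for stability in the plane when $\beta<0$, $D_1<4\delta_0$ and $D_2>D_1/4$.

The stability proved here is spectral, and the states considered contain no dislocations. We have not evaluated $\delta_0$, so (v) is not a statement about a particular material. Results (i)–(iv) need no smallness assumption on $\delta$ or $D_1$.

To summarize, stable patterns of abnormal-roll domains parallel to the rolls appear exactly where the square-root law ceases to bound the director angle. When $\tau\delta<\mu$, the single number $\Delta(L)$ decides the stability of a regular array against one-dimensional perturbations of every wavelength.

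---

[1] A. G. Rossberg, A. Hertrich, L. Kramer, and W. Pesch, Phys. Rev. Lett. **76**, 4729 (1996); patt-sol/9605005.

[2] A. G. Rossberg, N. Éber, Á. Buka, and L. Kramer, Phys. Rev. E **61**, R25 (2000); patt-sol/9909010.

[3] S. Komineas, H. Zhao, and L. Kramer, Phys. Rev. E **67**, 031701 (2003); nlin/0212028. Their $h_{\rm osc}$ is $\varepsilon_{\rm AR}/\varepsilon_{\rm D}$.

[4] H. Kalantarova, V. Kalantarov, and O. Vantzos, arXiv:1910.04676.

[5] J. B. van den Berg, J. Differential Equations **161**, 110 (2000).

[6] C.-N. Chen and É. Séré, arXiv:1804.01727.

[7] B. Sandstede and A. Scheel, J. Differential Equations **172**, 134 (2001).

[8] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[9] E. Yanagida, J. Differential Equations **179**, 311 (2002).

[10] G. R. Belitskii, Funct. Anal. Appl. **7**, 268 (1973).

[11] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
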